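\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\mathit{Rep}}
\newcommand{\Perm}{\mathit{Perm}}
\newcommand{\pf}{\noindent\textbf{Proof:} }

\begin{document}

\title{An elementary proof of periodicity in the modular representation theory of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Harman's periodicity theorem, which identifies certain abelian categories of modular representations of $S_n$ and $S_m$ when $n$ and $m$ are congruent modulo a suitable power of the characteristic. The equivalence is tensor product with a space of intertwiners. The proof uses one straightening relation, the Robinson--Schensted--Knuth count, and linear algebra. It needs no highest weight categories, tilting modules, or Ringel duality.
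\end{abstract}

\section*{Introduction}

For a partition $\lambda$ of $n$, call $n-\lambda_1$ the \emph{depth} of $\lambda$. Given $m\ge n$, let $\lambda^+$ be the partition of $m$ obtained by adding $m-n$ boxes to the first row. We work with finite dimensional modules over a field $k$ of characteristic $p>0$. Let $\Perm_n^{\le r}$ be the full subcategory of $\Rep(S_n)$ consisting of direct sums of permutation modules $M(\lambda)$ of depth at most $r$, and let $\Rep(S_n)^{\le r}$ be the full abelian subcategory it generates. The main theorem of \cite{Harman} (Theorem 2.9 and Corollary 2.11 there) is the following.

\medskip

\noindent\emph{Let $m\ge n>2r$, and suppose that $m-n$ is divisible by a power of $p$ greater than $r$. Then there is an equivalence $\Perm_n^{\le r}\cong \Perm_m^{\le r}$ taking $M(\lambda)$ to $M(\lambda^+)$, and it extends to an equivalence $\Rep(S_n)^{\le r}\cong \Rep(S_m)^{\le r}$. It also extends to the a priori larger categories $\Rep(S_n)_{im}^{\le r}$ and $\Rep(S_m)_{im}^{\le r}$, which are defined using the Schur functor.}

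\medskip

The statement about permutation modules is a congruence between binomial coefficients. The difficulty lies in the passage to abelian categories. The closest earlier work is as follows.

\begin{itemize}
\item Harman passes from permutation modules to Young modules, and identifies these with the tilting modules of a highest weight category of modules for the Schur algebra. He then applies Ringel duality, and returns to $S_n$ through a Serre quotient. As noted in \cite{OTI}, such equivalences go back to Henke and Koenig \cite{HK}, who also pass through Schur--Weyl duality; see also \cite{MW}.

\item Hone, Klein, Pauwels, Sherman, Yacobi and Zhang \cite{OTI} realize the equivalences by functors defined on all of $\Rep(S_m)$. Their argument uses categorical Heisenberg actions and the highest weight category of strict polynomial functors.

\item For a single $n$, the double centralizer and the annihilator of these permutation modules were determined by Bowman, Doty and Martin \cite{BDM1,BDM2}, and by Donkin \cite{Donkin} using tilting modules. Both results are reproved below in a few lines.
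\end{itemize}

Our proof stays with permutation modules. Let $X$ and $Y$ be the sums of those of depth at most $r$ for $S_n$ and for $S_m$. They have the same endomorphism algebra $E$, and we show directly that \emph{the identity of $X$ is a sum of composites of $E$-linear maps $X\to Y\to X$, and vice versa}. This makes $\Hom_E(X,Y)$ a Morita bimodule. The maps come from two observations: an intertwiner can be extended one partition at a time, and at each depth there is an explicit factorization of the remaining error. The paper has three sections.

\begin{itemize}
\item Section 1 sets up notation and proves the classical straightening rule in the form we need.
\item Section 2 proves the equivalence $\Rep(S_n)^{\le r}\cong \Rep(S_m)^{\le r}$.
\item Section 3 shows that $\Rep(S_n)_{im}^{\le r}=\Rep(S_n)^{\le r}$, a point left open in \cite{Harman}. It also treats tensor products, duality, induction, restriction, and the size of the period.
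\end{itemize}

\noindent\textbf{Remark:} The period is printed in \cite{Harman} as $p^{\lceil\log_p r\rceil}$. This is the least power of $p$ greater than $r$, except when $r$ is itself a power of $p$. In that case the printed value is too small by a factor of $p$, as Section \ref{period} shows. The equivalence for Schur algebras \cite[Theorem 2.8]{Harman} is an intermediate step that we bypass and do not reprove.

\section{Notation, background, and straightening}

The material in this section is classical. The straightening relation is the usual one for Weyl modules \cite{ABW}, and its consequences are forms of Green's codeterminant basis \cite{Green,Woodcock} and of Murphy's basis \cite{Murphy}. We include the proofs.

\subsection{Words and tabloids}

For a composition $\mu$ of $n$ (zero parts allowed), $M(\mu)$ has as a basis the words of length $n$ with $\mu_i$ letters equal to $i$, and $S_n$ permutes positions. Rearranging the parts of $\mu$ gives an isomorphic module. The \emph{support} of a word is the set of positions of its letters other than $1$. Its size is the depth $n-\mu_1$.

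We declare the words orthonormal and write $^*$ for transposition. \emph{Homomorphisms} are always equivariant, and the transpose of a homomorphism is a homomorphism. The word $z=12\cdots n$ freely generates $M(1^n)$, so every vector of $M(\mu)$ is the image of $z$ under a homomorphism.

A \emph{tabloid} $\tau$ of shape $\lambda$ and type $\mu$ is a matrix of nonnegative integers with row sums $\lambda$ and column sums $\mu$. We draw it as a diagram whose $i$th row contains $\tau_{ij}$ entries $j$, in weakly increasing order. Two words $u,v$ are in \emph{relative position} $\tau$ if, for all $i,j$, exactly $\tau_{ij}$ positions carry $i$ in $u$ and $j$ in $v$. Let $h^\tau:M(\lambda)\to M(\mu)$ send $u$ to the sum of all such $v$. Relative positions classify the orbits on pairs of words, so the $h^\tau$ form a basis of $\Hom(M(\lambda),M(\mu))$.

A tabloid of partition shape is \emph{semistandard} if its columns strictly increase, and \emph{standard} if moreover its type is $(1^n)$. For standard $t$, the vector $w_t=(h^t)^*z$ is a single word. We quote one combinatorial fact, the Robinson--Schensted--Knuth correspondence \cite{Knuth}:

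\medskip

\noindent\emph{The number of words in $M(\mu)$ equals the number of pairs $(\tau,t)$ of the same shape, with $\tau$ semistandard of type $\mu$ and $t$ standard.}

\subsection{Straightening}

Order the partitions of $n$ lexicographically. An \emph{upper set} is a set of partitions closed under going up. For example, the partitions of depth at most $j$ form an upper set.

\begin{lemma}\label{straight}
Let $\lambda$ be a partition. Then $\Hom(M(\lambda),M(\mu))$ is spanned by the $h^\tau$ with $\tau$ semistandard, together with the homomorphisms that factor through $M(\nu)$ for some partition $\nu>\lambda$.
\end{lemma}

\pf Suppose that in $\tau$ an entry $b$ of row $i+1$ lies directly below an entry $\ge b$, say in column $c$. Let $L$ be the multiset of entries $<b$ in row $i$, let $R$ be that of entries $>b$ in row $i+1$, and let $C$ consist of the other entries of these two rows. Then $|C|\ge(\lambda_i-c+1)+c>\lambda_i$. Replacing the two rows by three rows $L,C,R$ gives a tabloid $\sigma$. Its shape $\nu$ has $\lambda_1,\dots,\lambda_{i-1},|C|$ among its parts, so $\nu$ rearranges to a partition greater than $\lambda$.

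Let $\psi:M(\lambda)\to M(\nu)$ be the basis map that assigns $|L|$ of the letters $i$ to row $L$, assigns $|R|$ of the letters $i+1$ to row $R$, assigns the other letters $i$ and $i+1$ to row $C$, and keeps all other rows intact. Then $h^\sigma\psi$ is a combination of maps $h^\rho$, where $\rho$ agrees with $\tau$ except that its rows $i$ and $i+1$ are $L\cup C'$ and $C''\cup R$ for some splitting $C=C'\cup C''$.

The coefficient of $h^\tau$ is $1$. Indeed, for $u,v$ in relative position $\tau$ there is exactly one intermediate word: the positions assigned to $L$ must be those carrying $i$ in $u$ and a letter $<b$ in $v$, and similarly for $R$. In $\tau$ the part $C'$ consists of the largest entries of $C$, so every other $\rho$ has a smaller sum of entries in row $i$. The lemma follows by induction on the sequence of these sums, ordered lexicographically. $\square$

\begin{corollary}\label{support}
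Let $\lambda$ and $\mu$ be partitions of depth $j$. Then $\Hom(M(\lambda),M(\mu))$ is spanned by the basis maps that preserve supports, together with homomorphisms that factor through a module $M(\nu)$ of depth less than $j$.
\end{corollary}

\pf By Lemma \ref{straight}, its transpose, and descending induction on $\nu$, any homomorphism factoring through $M(\nu)$ is a combination of maps $h^\tau(h^\sigma)^*$ with $\sigma,\tau$ semistandard of a common shape. Taking $\nu=\lambda$, these maps span. A semistandard tabloid has all its $1$'s in the first row. So either the common shape has depth less than $j$, or the first rows of $\sigma$ and $\tau$ consist exactly of their $1$'s. In the second case $h^\tau(h^\sigma)^*$ preserves supports, and hence so does each basis map occurring in it. $\square$

\subsection{A gluing lemma}

Fix a partition $\lambda$. Let $H_\lambda\subset M(\lambda)$ be the sum of the images of all homomorphisms $M(\nu)\to M(\lambda)$ with $\nu>\lambda$. A \emph{balanced family} on an upper set $\Gamma$ is a collection of bilinear maps
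$$\beta:\Hom(M(\nu),M(\lambda))\times M(\nu)\to V\qquad(\nu\in\Gamma)$$
into a vector space $V$, such that $\beta(\phi\psi,x)=\beta(\phi,\psi x)$ for all homomorphisms $\psi$ between modules indexed by $\Gamma$.

\begin{lemma}\label{glue}\
\begin{enumerate}
\item The vectors $h^\tau w_t$, with $\tau$ semistandard of type $\lambda$ and $t$ standard of the same shape, form a basis of $M(\lambda)$. Those of shape $>\lambda$ span $H_\lambda$.
\item For every balanced family $\beta$ on $\{\nu:\nu>\lambda\}$ there is a linear map $g:M(\lambda)\to V$ with $\beta(\phi,x)=g(\phi x)$.
\end{enumerate}
\end{lemma}

\pf We claim that a balanced family vanishing on all the pairs $(h^\tau,w_t)$ is zero. Suppose it vanishes for the partitions above $\nu$. Balance then gives $\beta(\phi,x)=0$ at $\nu$ whenever $\phi$ factors through a partition above $\nu$, and whenever $x\in H_\nu$. By Lemma \ref{straight}, the remaining $\phi$ may be taken to be semistandard basis maps. Transposing that lemma for $\mu=(1^n)$ and evaluating at $z$, we see that the $w_t$ span $M(\nu)/H_\nu$. So $\beta$ vanishes at $\nu$, and the claim follows by descending induction.

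Apply the claim to $\beta(\phi,x)=\phi x$, taken modulo the span of the $h^\tau w_t$ with shape in $\Gamma$. For $\Gamma=\{\nu:\nu>\lambda\}$ it shows that these vectors span $H_\lambda$. For $\Gamma$ the set of all partitions it shows that they span $M(\lambda)$, so they form a basis by the Robinson--Schensted--Knuth count.

For part 2, define $g(h^\tau w_t)=\beta(h^\tau,w_t)$ if the shape is $>\lambda$, and let $g$ vanish on the other basis vectors. Now apply the claim to $g(\phi x)-\beta(\phi,x)$. $\square$

\section{Periodicity}

Throughout this section $m\ge n>2r$, and $m-n$ is divisible by a power $q$ of $p$ with $q>r$. Let $\Lambda$ be the set of partitions of $n$ of depth at most $r$, and put
$$X_\lambda=M(\lambda),\qquad Y_\lambda=M(\lambda^+),\qquad X=\bigoplus_{\lambda\in\Lambda}X_\lambda,\qquad Y=\bigoplus_{\lambda\in\Lambda}Y_\lambda.$$
The map $\lambda\mapsto\lambda^+$ is an order preserving bijection from $\Lambda$ onto the partitions of $m$ of depth at most $r$.

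\subsection{Permutation modules}

Let $\iota:X_\lambda\to Y_\lambda$ append $m-n$ letters $1$ to each word. The following is Harman's equivalence $\Perm_n^{\le r}\cong\Perm_m^{\le r}$.

\begin{proposition}\label{perm}
The maps $\Hom_{S_m}(Y_\lambda,Y_\mu)\to\Hom_{S_n}(X_\lambda,X_\mu)$ given by $\phi\mapsto\iota^*\phi\iota$ are bijective, and they respect composition and transposition.
\end{proposition}

\pf Two words of depth at most $r$ have at most $2r<n$ positions in their supports. So subtracting $m-n$ from $\tau_{11}$ is a bijection on tabloids, and $\phi\mapsto\iota^*\phi\iota$ is the corresponding bijection on bases. It clearly respects transposition.

Consider a matrix entry $\sum_v\psi_{wv}\phi_{vu}$ of $\psi\phi$, where $u$ and $w$ end in $m-n$ letters $1$. Group the terms according to the part $Z$ of the support of $v$ that lies in the last $m-n$ positions. By symmetry the sum of a group depends only on $i=|Z|\le r$, and there are $\binom{m-n}{i}$ groups for each $i$. This number is zero in $k$ for $1\le i\le r$, since $(1+x)^{m-n}=(1+x^q)^{(m-n)/q}$. Only $Z=\emptyset$ remains, and it gives the entry of $(\iota^*\psi\iota)(\iota^*\phi\iota)$. $\square$

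\medskip

We identify corresponding homomorphisms, so that a single algebra
$$E=\End_{S_n}(X)=\End_{S_m}(Y)$$
acts on both $X$ and $Y$.

\subsection{Extending intertwiners}

An \emph{intertwiner} from $X$ to $Y$ on an upper set $\Gamma\subset\Lambda$ is a family of linear maps $f_\nu:X_\nu\to Y_\nu$, for $\nu\in\Gamma$, commuting with all homomorphisms between the modules indexed by $\Gamma$. For $\Gamma=\Lambda$ this is an element of $\Hom_E(X,Y)$. The transpose of an intertwiner is an intertwiner in the other direction.

\begin{lemma}\label{extend}
Every intertwiner from $X$ to $Y$, or from $Y$ to $X$, extends to $\Lambda$. Every intertwiner from $X$ to itself extends to all the modules $M(\lambda)$ with $\lambda$ a partition of $n$.
\end{lemma}

\pf The argument is the same in all cases. Let $\lambda$ be the largest partition not in $\Gamma$. Write $\phi$ for a homomorphism from some $\nu\in\Gamma$ to $\lambda$, and $\psi$ for one from $\lambda$ to some $\nu'\in\Gamma$. The family $\beta(\phi,x)=\phi f_\nu x$ is balanced. Applying Lemma \ref{glue} to it, and to the analogous family for $f^*$, we get linear maps $g_1,g_2:X_\lambda\to Y_\lambda$ with
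$$g_1\phi=\phi f_\nu\quad\text{for all }\phi,\qquad\qquad \psi g_2=f_{\nu'}\psi\quad\text{for all }\psi.$$
Since $\psi g_1\phi=\psi\phi f_\nu=f_{\nu'}\psi\phi$, the map $g_1$ also satisfies the second equation on the subspace $H_\lambda$. Let $f_\lambda$ equal $g_1$ on $H_\lambda$ and $g_2$ on a linear complement. Then $f_\lambda$ satisfies both equations.

The only semistandard tabloid of shape and type $\lambda$ gives the identity map. So by Lemma \ref{straight} every endomorphism of $X_\lambda$ is a scalar plus a sum of maps $\phi\psi$, and $f_\lambda$ commutes with it. We have extended $f$ to $\Gamma\cup\{\lambda\}$, and can repeat. $\square$

\medskip

\noindent\textbf{Remark:} This lemma is the elementary counterpart of the fact that maps between tilting modules lift along a truncation, which usually comes from the vanishing of $\operatorname{Ext}^1$ between standard and costandard objects (see \cite{Ringel}).

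\begin{corollary}\label{double}
The image $A$ of $kS_n$ in $\End_k(X)$ equals $\End_E(X)$. Moreover $\Rep(S_n)^{\le r}$ is the category of $A$-modules.
\end{corollary}

\pf Clearly $A\subset\End_E(X)$. Extend $f\in\End_E(X)$ to all partitions, and write $f(z)=az$ with $a\in kS_n$. Any $x\in X_\lambda$ equals $\phi z$ for some homomorphism $\phi$, so $fx=\phi fz=ax$. This proves the first statement. It says that
\begin{equation}\label{seq}
0\to A\to\End_k(X)\to\bigoplus_{\phi}\End_k(X),\qquad f\mapsto(\phi f-f\phi)_\phi,
\end{equation}
is an exact sequence of $A$-bimodules, where $\phi$ runs over a basis of $E$. As a left module, $\End_k(X)$ is a sum of copies of $X$. Hence $A$ lies in $\Rep(S_n)^{\le r}$, and so does every $A$-module, being the cokernel of a map of free modules. Conversely, the $A$-modules form a full abelian subcategory containing $\Perm_n^{\le r}$. $\square$

\medskip

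The corollary uses no relation between $n$ and $r$. In particular it also applies to the image $A'$ of $kS_m$ in $\End_k(Y)$.

\subsection{The equivalence of abelian categories}

\begin{proposition}\label{factor}
The identity of $X$ is a sum of composites of $E$-linear maps $X\to Y\to X$. The same holds with $X$ and $Y$ exchanged.
\end{proposition}

\pf We will not use that $m\ge n$, so it is enough to prove the first statement. The sums of such composites form an ideal $J$ of $A=\End_E(X)$. We show by induction that for $0\le j\le r+1$ there is an $a\in A$ that vanishes in depths $<j$ and satisfies $1-a\in J$. For $j=0$ take $a=1$. For $j=r+1$ we get $a=0$, which is the proposition.

Suppose we have $a$ for some $j\le r$, and work on the upper set of partitions of depth at most $j$. For a $j$-element set $Z$ of positions, define $c_Z:X_\lambda\to Y_\lambda$ as follows. If a word has support $Z$, move the letters in $Z$, in order, to positions $2,4,\dots,2j$ of a word of length $m$ whose other letters are $1$. Send all other words to zero. Since $m\ge 2j+1$, we may also form the products
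$$\kappa_\pm=\prod_{i=1}^j\bigl(1-(2i,\,2i\pm1)\bigr)\in kS_m.$$
They act on $Y$ as intertwiners, and $\kappa_\pm^*=\kappa_\pm$. They vanish in depths $<j$, because a word of such depth has two $1$'s in one of the $j$ disjoint pairs of positions.

\emph{The maps $\kappa_-c_Za$ and $ac_Z^*\kappa_+$ are intertwiners in depths $\le j$.} By Corollary \ref{support} there are two kinds of homomorphism to check. One that factors through a depth $<j$ is killed on either side by each of $a$ and $\kappa_\pm$, so both composites are zero. A basis map that preserves supports rewrites the letters in the support by a rule that depends neither on their positions nor on the length of the word. It therefore commutes with $c_Z$ and $c_Z^*$, as well as with $a$ and $\kappa_\pm$.

\emph{We have $c_Z^*\kappa_+\kappa_-c_Z=c_Z^*c_Z$.} Indeed, for a word $u$ with support $Z$, the vector $\kappa_-c_Zu$ is $c_Zu$ plus a combination of words in which some letters of the support have moved left. For $\kappa_+$ they move right. Comparing the sums of the positions in the supports gives $\langle\kappa_+c_Zv,\kappa_-c_Zu\rangle=\langle c_Zv,c_Zu\rangle$.

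Now $\sum_Zc_Z^*c_Z$ is the identity in depth $j$, and $a$ is zero in smaller depths. Hence
$$a^2=\sum_Z\,(ac_Z^*\kappa_+)(\kappa_-c_Za)\qquad\text{in depths}\le j.$$
Extend each factor to $\Lambda$ by Lemma \ref{extend}. The right side becomes an element $b\in J$. Then $a'=a^2-b$ vanishes in depths $\le j$, and $1-a'=(1+a)(1-a)+b\in J$. This completes the induction. $\square$

\medskip

\noindent\textbf{Remark:} Products of disjoint differences such as $\kappa_\pm$ are familiar from two-row polytabloids and from the theory of integral designs \cite{GJ}. Using two interlaced products is what makes $2r+1$ positions enough.

\begin{theorem}\label{main}
Let $B=\Hom_E(X,Y)$. Then $B\otimes_A-$ is an equivalence
$$\Rep(S_n)^{\le r}\cong\Rep(S_m)^{\le r}$$
that extends the equivalence $\Perm_n^{\le r}\cong\Perm_m^{\le r}$ of Proposition \ref{perm}.
\end{theorem}

\pf This is now Morita's argument. Write $1_Y=\sum_if_ig_i$ with $f_i\in B$ and $g_i\in B':=\Hom_E(Y,X)$. For any $E$-module $N$, the composition map
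$$B\otimes_A\Hom_E(N,X)\to\Hom_E(N,Y)$$
has inverse $y\mapsto\sum_if_i\otimes g_iy$. To check this, note that $g_if\in A$ for $f\in B$ by Corollary \ref{double}, so that $\sum_if_i\otimes g_ifx=\sum_if_ig_if\otimes x=f\otimes x$.

Taking $N=Y$ gives $B\otimes_AB'\cong A'$ as bimodules, and by symmetry $B'\otimes_{A'}B\cong A$. So $B\otimes_A-$ is an equivalence from $A$-modules to $A'$-modules, and these are the required categories by Corollary \ref{double}. Taking $N=E$ gives an isomorphism $B\otimes_AX\cong Y$ that commutes with $S_m$ and with $E$. Thus the functor takes $X_\lambda$ to $Y_\lambda$, and takes each homomorphism to the one identified with it. $\square$

\section{Corollaries and complements}

\subsection{The image of the Schur functor}

We recall the definition of $\Rep(S_n)_{im}^{\le r}$. For $D\ge n$, the Schur algebra is $S=\End_{S_n}\bigl(\bigoplus_\mu M(\mu)\bigr)$, where $\mu$ runs over the compositions of $n$ with $D$ parts. Let $e\in S$ be the projection onto $M(1^n)$, so that $eSe\cong kS_n$. Take the Serre subcategory generated by the simple modules $L(\nu)$ for which $\nu$ has at least $n-r$ parts. Then $\Rep(S_n)_{im}^{\le r}$ is its essential image under $V\mapsto eV\otimes\operatorname{sgn}$.

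To unwind this definition we need the standard fact that $\nu$ is a weight of $L(\nu)$, and that every weight of $L(\nu)$, once rearranged, is dominated by $\nu$ \cite[II.2.4]{Jantzen}.

\begin{proposition}\label{image}
We have $\Rep(S_n)_{im}^{\le r}=\Rep(S_n)^{\le r}$. Hence Theorem \ref{main} is also an equivalence $\Rep(S_n)_{im}^{\le r}\cong\Rep(S_m)_{im}^{\le r}$.
\end{proposition}

\pf Call a composition \emph{short} if it has fewer than $n-r$ nonzero parts, and let $e'\in S$ be the projection onto the short summands. By the fact just recalled, $e'L(\nu)=0$ exactly when $\nu$ is not short. So the Serre subcategory consists of the modules over $\bar S=S/Se'S$. Its image under $V\mapsto eV$ consists of all $e\bar Se$-modules, since any such module $W$ equals $e(\bar Se\otimes_{e\bar Se}W)$.

The composites of basis maps $M(1^n)\to M(\mu)\to M(1^n)$ are given by $z\mapsto gx_\mu g'z$, where $g,g'\in S_n$ and $x_\mu$ is the sum of the elements of the Young subgroup $S_\mu$. Thus $eSe'Se$ is the ideal generated by the $x_\mu$ with $\mu$ short. Twisting by the sign, we find that $\Rep(S_n)_{im}^{\le r}$ is the category of $kS_n/I$-modules, where $I$ is generated by the signed sums $y_\mu=\sum_{g\in S_\mu}\operatorname{sgn}(g)g$ with $\mu$ short.

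It remains to see that $kS_n/I=A$. A word of depth at most $r$ has at least $n-r$ letters $1$. If $\mu$ is short, two of them lie in the same block of $\mu$, so $y_\mu$ kills the word. Hence $A$ is a quotient of $kS_n/I$, and we compare dimensions. Let $d_\lambda$ be the number of standard tabloids of shape $\lambda$.

By Lemma \ref{glue}, $M(1^n)$ has a basis of vectors $h^s(h^t)^*z$ with $s,t$ standard of a common shape. Those of short shape lie in $(eSe'Se)z$. The other shapes are the conjugates of the members of $\Lambda$, so $\dim kS_n/I\le\sum_{\lambda\in\Lambda}d_\lambda^2$.

By the same lemma, $X_\lambda/H_\lambda$ has dimension at least $d_\lambda$, and hence so does $H_\lambda^\perp$. The latter is the common kernel of the homomorphisms from $X_\lambda$ to the $X_\nu$ with $\nu>\lambda$. So any linear map $X_\lambda/H_\lambda\to H_\lambda^\perp$, together with the zero maps for $\nu>\lambda$, is an intertwiner. It extends to an element of $A$ by Lemma \ref{extend} and Corollary \ref{double}. By triangularity, $\dim A\ge\sum_{\lambda\in\Lambda}d_\lambda^2$. $\square$

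\subsection{Tensor products, duality, induction, and restriction}

We also recover \cite[Proposition 2.12]{Harman}.

\begin{proposition}
The equivalences of Theorem \ref{main} commute, up to natural isomorphism, with duality, tensor products, restriction to $S_\ell\times S_{n-\ell}$, and induction from $S_\ell\times S_n$, provided the hypotheses of the theorem hold for each category involved. Here depth bounds add under tensor product, and increase by $\ell$ under induction.
\end{proposition}

\pf An exact $k$-linear functor $F$ from $A$-modules to a module category is determined up to isomorphism by its restriction to $\Perm_n^{\le r}$. Indeed, $F\cong F(A)\otimes_A-$, and applying $F$ to \eqref{seq} computes $F(A)$, with its right $A$-action, from that restriction. The same argument applies to functors that are exact in each of two variables.

The four operations are exact and preserve sums of permutation modules, with the stated depth bounds. So it is enough to check the statement on permutation modules. There the inverse equivalence restricts a matrix to the words that end in $m-n$ letters $1$. This commutes with transposition. It commutes with tensor products if we read a pair of words as one word in pairs of letters, with $(1,1)$ in the role of $1$. It commutes with restriction if $S_\ell$ acts on the first $\ell$ positions. Finally it commutes with induction, which shuffles in $\ell$ letters from a new alphabet. $\square$

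\subsection{The period}\label{period}

The congruence condition cannot be weakened. The composite of the basis maps $M(n)\to M(n-i,i)\to M(n)$ is $\binom ni$. If Proposition \ref{perm} holds, we must therefore have $(1+x)^n\equiv(1+x)^m$ modulo $x^{r+1}$ in $k[x]$. This forces the largest power of $p$ dividing $m-n$ to exceed $r$ when $m\ne n$.

In particular, let $r$ be a power of $p$, and take $n=p^2r$ and $m=n+r$. Then $\binom nr=0$ and $\binom mr=1$ in $k$. The trivial module is a summand of $M(m-r,r)$ but not of $M(n-r,r)$, so no equivalence can take each $M(\lambda)$ to $M(\lambda^+)$. This is the correction mentioned in the introduction.

\end{document}
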